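\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Or}{\mathrm{O}}
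\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[Embeddings of Shimura varieties and Hecke translates]{Embeddings of Shimura varieties and Hecke translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Igusa's embedding theorem for theta constants on every bounded symmetric domain: the Hecke translates of any one holomorphic automorphic form of positive parallel weight embed the arithmetic quotients of suitable deep levels. On a domain of type IV and of dimension $n\geq 5$ over $\bbQ$, Borcherds' additive liftings then give embeddings in every integral weight $k\geq n/2-1$, and this bound is optimal. In particular, forms of weight $9$ embed a finite cover of the moduli space of polarized $K3$ surfaces of any degree.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to find out which automorphic forms suffice to embed an arithmetic quotient of a bounded symmetric domain $\calD$. By Baily, Borel \cite{BB}, the forms of some large weight do. For the Siegel upper half space much more is true. Igusa (\cite{I}, Chap.~V) showed that the theta constants, whose weight is the least possible, give an embedding
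\begin{equation}\label{igusa}
\Gamma_g(4,8)\backslash \mathfrak{H}_g \longrightarrow \bbP^{2^{g-1}(2^g+1)-1}.
\end{equation}
The proof rests on the theory of abelian varieties, as does that of the vector-valued variant due to Grushevsky, Salvati Manni \cite{GS}.

On a domain of type IV and of dimension $n$, the weight of a non-constant form is at least the singular weight $n/2-1$, and the additive liftings of Borcherds \cite{B2} take the place of theta constants. Allcock, Freitag \cite{AF} used them to embed the moduli space of marked cubic surfaces. Kond\=o \cite{K1} and Freitag, Salvati Manni \cite{FS} studied the resulting maps in signature $(2,10)$. These works concern particular lattices for which the zeros of the liftings can be determined. The general embedding results known to us, such as Yeung's theorem \cite{Y} that the canonical bundle becomes very ample in a tower of compact quotients, come from square integrable holomorphic sections on $\calD$. For type IV such sections exist only in weights greater than $n-1$.

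We show that no condition on the size of the weight, and no knowledge of the zeros, is needed. Let $s\neq 0$ be a holomorphic automorphic form of positive parallel integral weight for a congruence subgroup $\Gamma$. Fix two suitable primes $\fp,\fq$. Let $\Gamma_m\subset\Gamma$ be the principal congruence subgroup of level $(\fp\fq)^m$, and let $\Pi_m$ be the space of those linear combinations of Hecke translates of $s$ at $\fp$ and $\fq$ which are invariant under $\Gamma_m$. Then for all large $m$ we obtain an embedding
\begin{equation}\label{intro}
\Gamma_m^+\backslash \calD \longrightarrow \bbP(\Pi_m^*).
\end{equation}
Here $\Gamma_m^+$ is the group of automorphisms of $\calD$ preserving the ratios of the forms in $\Pi_m$, and it contains $\Gamma_m$ with bounded index (Theorem \ref{main}). For groups of type $C$ the exponents of $\fp$ and $\fq$ have to be taken with prescribed parities. The theorem holds for vector-valued forms too, with a Grassmannian as the target.

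For an even lattice of signature $(2,n)$, $n\geq 5$, it follows that the forms of a positive integral weight $k$ embed some finite cover of the modular variety if and only if $k\geq n/2-1$ (Theorem \ref{typeIV}). For polarized $K3$ surfaces the least such weight is $9$ (Corollary \ref{K3}). Unlike (\ref{igusa}), our results give no effective bound for the level, and they concern the open variety only.

Base points and tangent vectors are treated by the density of Hecke translates. This argument was used by Eyssidieux \cite{E} to show that Albanese maps of arithmetic ball quotients are virtually immersions (see also Llosa Isenrich, Py \cite{LP}, Theorem 24). Injectivity is harder, since raising the level to separate old pairs of points creates new pairs. The new pairs differ by elements close to the identity in a $p$-adic group. We conjugate such an element until it is close to one of finitely many elements of the highest root subgroup, a device familiar from homogeneous dynamics. These finitely many elements are then treated once and for all, by means of the Hecke translates at the second prime.

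The sections are arranged in the following way. Notation is fixed in \S\ref{prelim}. In \S\ref{maps} we deal with base points, tangent vectors and properness. The argument with the highest root occupies \S\ref{root}, and in \S\ref{double} we determine the pairs of points which are separated at no level. The embedding theorem is proved in \S\ref{emb}. We construct forms of small weight on domains of type IV in \S\ref{lift}, and apply the theorem to them in \S\ref{IV}.

\section{Preliminaries}\label{prelim}

Let $F$ be a totally real number field and $G$ a simply connected, absolutely almost simple group over $F$. Let $K_\infty$ be a maximal compact subgroup of the connected Lie group $G_\infty=G(F\otimes\bbR)$. We assume that $\calD=G_\infty/K_\infty$ is a bounded symmetric domain of dimension $n>0$, and write $\Aut(\calD)$ for the group of all its biholomorphic maps.

A prime $\fp$ of $F$ is called {\it good} if $F_\fp=\bbQ_p$ with $p\geq 5$, the group $G$ splits over $F_\fp$, and the Chevalley group $G(\bbF_p)$ acts irreducibly on its Lie algebra $\fg(\bbF_p)$. The last condition holds for large $p$, so there are infinitely many good primes. Our reference for Chevalley groups is \cite{St}. We put $G_\fp=G(F_\fp)$ and denote by $K_\fp(m)$ the kernel of $G(\bbZ_p)\to G(\bbZ/p^m\bbZ)$.

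Fix a set $S=\{\fp,\fq\}$ of two distinct good primes, and any compact open subgroup $K^S$ of the group of finite adelic points of $G$ away from $S$. Put
$$G_S=G_\fp\times G_\fq,\qquad K(m,m')=K_\fp(m)\times K_\fq(m'),\qquad \Lambda=G(F)\cap K^S,$$
$$\calX=\Lambda\backslash (G_\infty\times G_S),\qquad X=\calX/K_\infty=\Lambda\backslash(\calD\times G_S).$$
We write $[z,g]$ for points of $X$. The group $G_S$ acts on the right. By strong approximation (\cite{PR}, Theorem 7.12), each of $\Lambda G_\infty$, $\Lambda G_\fp$, $\Lambda G_\fq$ is dense in $G_\infty\times G_S$. Thus $\Lambda$ is dense in $G_\infty$ and in $G_S$, and
\begin{equation}\label{dense}
\text{every orbit of $G_\fp$ or of $G_\fq$ is dense in $\calX$, and hence in $X$.}
\end{equation}

By a {\it level} we mean a torsion-free compact open subgroup $K$ of $G_S$, for example $K(m,m')$ with $m,m'\geq1$. Then $\Gamma_K=\Lambda\cap K$ acts freely on $\calD$, and
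$$X_K=X/K=\Gamma_K\backslash\calD$$
is a smooth irreducible quasi-projective variety \cite{BB}. For $K'\subset K$ the map $X_{K'}\to X_K$ is finite and \'etale. Translation by $h\in G_S$ is an isomorphism of varieties $X_K\to X_{h^{-1}Kh}$.

Let $\calE$ be the homogeneous holomorphic hermitian vector bundle on $\calD$ attached to an irreducible unitary representation $E$ of $K_\infty$. Let $r$ be its rank and put $\calL=\det\calE$. Throughout we assume that $\calE$ has {\it positive parallel weight}, which means that there is a $G_\infty$-equivariant isomorphism
\begin{equation}\label{positive}
\calL^{\otimes a}\cong(\Omega^n_\calD)^{\otimes b}\quad\text{for some } a,b>0.
\end{equation}
So the curvature of $\calL$ is a positive multiple of the K\"ahler form of the Bergman metric. If $\calD$ is irreducible, (\ref{positive}) only says that $\calL$ is positive.

An {\it automorphic form} of level $K$ is a $\Gamma_K$-invariant holomorphic section of $\calE$, required to be holomorphic at the cusps when $n=1$. The forms of a given level make up a finite dimensional space. We fix
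$$\Pi=\text{a non-zero $\Lambda$-stable vector space of automorphic forms of varying level},$$
for instance the span of the $\Lambda$-translates of one form. The action of $\Lambda$ on $\Pi$ extends uniquely to an action of $G_S$ with open stabilizers. Let $A_1$ be the span of the sections $s_1\wedge\cdots\wedge s_r$ of $\calL$ with $s_i\in\Pi$, and let $A_d$ be the span of the products of $d$ elements of $A_1$. The group $G_S$ acts on $A_d$ as well. For $s\in A_d$, the formula $\|s\|([z,g])=\|(gs)(z)\|$ defines a continuous function on $X$.

For $x=[z,g]$ put $I(x)=\{s\in\Pi : (gs)(z)=0\}$, so that $I(xh)=h^{-1}I(x)$. For a compact subgroup $C$ of $G_S$, not necessarily open, define an equivalence relation on $X$ by
$$x\sim_C y\iff I(x)\cap\Pi^C=I(y)\cap\Pi^C.$$
We write $\sim$ when $C=\{1\}$. We have $x\sim_C xk$ for $k\in C$, and
\begin{equation}\label{equiv}
x\sim_C y\iff xh\sim_{h^{-1}Ch}yh\qquad(h\in G_S).
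\end{equation}
If $C'\subset C$, then $x\sim_{C'}y$ implies $x\sim_Cy$. Moreover $x\sim_Cy$ holds as soon as $x\sim_Ky$ for all compact open subgroups $K\supset C$.

\subsection{Lemma}\label{noether}
{\it Let $H_1\supset H_2\supset\cdots$ be levels and let $Z_b\subset X_{H_b}$ be Zariski closed subsets whose inverse images $\widetilde Z_b$ in $X$ form a decreasing sequence. Assume that $\bigcap_b\widetilde Z_b$ is different from $X$ and is stable under $G_\fp$ or under $G_\fq$. Then $Z_b$ is empty for large $b$.}

\begin{proof}
The intersection is closed, so it is empty by (\ref{dense}). The images of the $Z_b$ in $X_{H_1}$ form a decreasing sequence of Zariski closed sets, which becomes constant. If its final value contained a point, then the compact fiber of $X\to X_{H_1}$ over this point would meet every $\widetilde Z_b$, and hence would meet their intersection.
\end{proof}

\section{Base points, tangent vectors and properness}\label{maps}

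Let $\Gr_K$ be the Grassmannian of $r$-dimensional quotients of $\Pi^K$. If $\Pi^K$ generates $\calE$, evaluation defines a map
$$\phi_K:X_K\longrightarrow\Gr_K,$$
and $x\sim_Ky$ means $\phi_K(x)=\phi_K(y)$. We use the same symbol for the induced maps on $X$ and on $\calD$. The Pl\"ucker coordinates of $\phi_K$ lie in $A_1$. By (\ref{positive}) and \cite{BB} their zero sets are algebraic and their ratios are rational functions. Hence $\phi_K$ is a morphism of varieties.

\subsection{Proposition}\label{K0}
{\it There is a level $K_0$ such that the following hold for every level $K\subset K_0$.

{\rm (i)} $\Pi^K$ generates $\calE$ at every point.

{\rm (ii)} The differential of $\phi_K$ is everywhere injective.

{\rm (iii)} $\phi_K$ is a proper map from $X_K$ to a Zariski open subset of $\Gr_K$.}

\begin{proof}
For each assertion in turn we define a Zariski closed bad set $Z_K\subset X_K$. These sets will be compatible with translation by $G_S$, and $Z_{K'}$ will map into $Z_K$ for $K'\subset K$. The intersection of their inverse images in $X$ is then $G_S$-stable. By Lemma \ref{noether} with $H_b=K(b,b)$, it is enough to find one point outside this intersection.

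(i) Let $Z_K$ be the set where $\Pi^K$ fails to generate. The closure of $\Pi$ for locally uniform convergence is stable under $G_\infty$, and has the same values as $\Pi$ at any $z\in\calD$. So these values form a non-zero subspace of $\calE_z$ stable under the stabilizer of $z$. As $E$ is irreducible, this subspace is $\calE_z$.

(ii) Let $Z_K$ be the set where $d\phi_K$ is not injective. The kernels of $d\phi_K$ at $z\in\calD$ decrease with $K$, and for small $K$ they are equal to
$$T'_z=\{v\in T_z\calD : (s\,ds'-s'ds)(v)=0\ \text{ for all } s,s'\in A_1\}.$$
We may replace $A_1$ by its closure $\overline{A}_1$ here. Therefore $T'$ is a $G_\infty$-invariant subbundle of $T\calD$. If it is non-zero, it contains the tangent bundle of an irreducible factor $\calD_1$ of $\calD$. The restrictions of the elements of $\overline{A}_1$ to a copy of $\calD_1$ are then the constant multiples of one section $s_0\neq0$. The simple factor of $G_\infty$ belonging to $\calD_1$ has no non-trivial character, so it fixes $s_0$. Thus $\|s_0\|$ is constant and $\calL$ is flat on $\calD_1$, contrary to (\ref{positive}).

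(iii) Let $\overline X_K$ be the closure of the graph of $\phi_K$ in the product of the Baily--Borel compactification with $\Gr_K$. Let $\partial_K\subset\Gr_K$ be the image of $\overline X_K\setminus X_K$. It is Zariski closed of dimension less than $n$, and consists of the limits of $\phi_K(y_j)$ for sequences $y_j$ leaving every compact subset of $X_K$. Put $Z_K=\phi_K^{-1}(\partial_K)$. By (ii) we have $Z_K\neq X_K$. For $K'\subset K$, the rational map $\Gr_{K'}\dashrightarrow\Gr_K$ is regular along $\phi_{K'}(X_{K'})$ by (i). The description by limits therefore shows that $Z_{K'}$ maps into $Z_K$. Finally, if $Z_K$ is empty, then $X_K$ is the full inverse image of $\Gr_K\setminus\partial_K$ in $\overline X_K$, and so is proper over this open set.
\end{proof}

\section{The highest root subgroup}\label{root}

We work at $\fp$; everything applies equally with $\fp$ and $\fq$ interchanged. Let $T$ be the split torus and $x_\alpha:\bbQ_p\to G_\fp$ the root homomorphisms. Let $\beta$ be the highest root, and put
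$$U=x_\beta(\bbQ_p),\qquad U_c=x_\beta(p^c\bbZ_p),\qquad t=\beta^\vee(p).$$
Then
\begin{equation}\label{weights}
t^{-a}x_\alpha(\xi)t^{a}=x_\alpha(p^{-a\la\alpha,\beta^\vee\ra}\xi),\qquad
\la\beta,\beta^\vee\ra=2,\qquad \la\alpha,\beta^\vee\ra\leq1\ \ (\alpha\neq\beta).
\end{equation}

\subsection{Definition}
An integer $c$ is a {\it jump} at $\fp$ if $\Pi^{U_{c-1}}\neq\Pi^{U_c}$.

\subsection{Lemma}\label{jump}
{\it The jumps form a non-empty union of residue classes modulo $2$. If $G$ is not of type $C_l$ $(l\geq1)$, every integer is a jump. If $c$ is a jump, no element of $U\setminus U_c$ acts trivially on $\Pi^{U_c}$.}

\begin{proof}
Each vector of $\Pi$ is fixed by some $U_c$. If there were no jump, $U$ would act trivially on $\Pi$, and so would its normal closure $G_\fp$. By (\ref{dense}) a non-zero element of $A_1$ would have constant norm, contrary to (\ref{positive}). Conjugation by $t$ shifts $c$ by $2$. Outside type $C_l$ there is a root $\alpha$ with $\la\beta,\alpha^\vee\ra=1$, and conjugation by $\alpha^\vee(p)$ shifts $c$ by $1$. For the last assertion, note that any subgroup of $U$ strictly containing $U_c$ contains $U_{c-1}$.
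\end{proof}

\subsection{Lemma}\label{unip}
{\it Let $c\geq3$ be a jump with $U_c\subset K_0$, and put $H_b=K_\fp(b)U_c\times K_\fq(b)$. For large $b$ there are no $x\in X$ and $u\in U_{c-2}\setminus U_c$ with $x\sim_{H_b}xu$.}

\begin{proof}
The groups $H_b$ are levels, are normalized by $U_{c-2}$, lie in $K_0$ for large $b$, and have intersection $U_c$. Since $U_{c-2}/U_c$ is finite, we may fix $u$. Consider the Zariski closed sets
$$Z_b=\{x\in X_{H_b} : \phi_{H_b}(x)=\phi_{H_b}(xu)\}.$$
The intersection of their inverse images is $Z=\{x\in X : x\sim_{U_c}xu\}$. By (\ref{equiv}) it is stable under $G_\fq$, because $G_\fq$ commutes with $U$. In view of Lemma \ref{noether} we only have to exclude $Z=X$.

Suppose that $Z=X$. Regard $s\in\Pi$ as the $E$-valued function
$$(g_\infty,g)\longmapsto g_\infty^{-1}\cdot(gs)(g_\infty K_\infty)$$
on $\calX$. For $y\in\calX$, the evaluation maps $\Pi^{U_c}\to E$ at $y$ and at $yu$ are surjective by Proposition \ref{K0}, and they have the same kernel. Hence there is a unique $B(y)\in\GL(E)$, depending continuously on $y$, such that
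$$s(yu)=B(y)s(y)\qquad(s\in\Pi^{U_c}).$$
As $\Pi^{U_c}$ is stable under $G_\fq$, uniqueness gives $B(yh)=B(y)$ for $h\in G_\fq$. So $B$ is constant by (\ref{dense}). Uniqueness also shows that this constant commutes with $K_\infty$, so it is a scalar by Schur's lemma. Thus $u$ acts on $\Pi^{U_c}$ by a scalar. It fixes the non-zero subspace $\Pi^{U_{c-2}}=t^{-1}\Pi^{U_c}$, so the scalar is $1$. This contradicts Lemma \ref{jump}.
\end{proof}

\subsection{Proposition}\label{contract}
{\it There is an integer $j_0$, with $K_1=K(j_0,j_0)\subset K_0$, having the following property. Let $m,m'\geq j_0$ be jumps at $\fp,\fq$ respectively. If $x\in X$, $k\in K_1$ and $x\sim_{K(m,m')}xk$, then $k\in K(m,m')$.}

\begin{proof}
At each of the two primes, choose an integer $c$ as in Lemma \ref{unip} in every residue class modulo $2$ which consists of jumps. Take one $b$ for which the conclusion of that lemma holds for all these choices. Let $j_0\geq2b+2$ be greater than all the chosen $c$, and so large that $K_1\subset K_0$.

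Write $k=(k_\fp,k_\fq)$. By symmetry it suffices to show that $k_\fp\in K_\fp(m)$. If this fails, then $k_\fp\in K_\fp(i)\setminus K_\fp(i+1)$ for some $i$ with $j_0\leq i<m$. Let $j\in\{i-1,i\}$ have the parity of $m$, so that $j+2\leq m$. Let $c$ be the chosen jump of this parity and put $a=(j+2-c)/2$. Then
$$a\geq0,\qquad j-2a=c-2,\qquad j-a=(j+c-2)/2\geq b.$$

Every element of $K_\fp(i)$ is uniquely a product of elements $x_\alpha(\xi_\alpha)$ with $\alpha<0$, an element of $T\cap K_\fp(i)$, and elements $x_\alpha(\xi_\alpha)$ with $\alpha>0$, taken in a fixed order with $\beta$ last. Here $\xi_\alpha\in p^i\bbZ_p$, and the residues of $p^{-i}\xi_\alpha$ are the root coordinates of the image in $K_\fp(i)/K_\fp(i+1)\cong\fg(\bbF_p)$. The image of $k_\fp$ is non-zero. Since $\fp$ is good, its conjugates span $\fg(\bbF_p)$. Hence there is $w\in G(\bbZ_p)$ such that the coordinate $\xi_\beta$ of $w^{-1}k_\fp w$ has valuation exactly $i$.

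Put $h=wt^a\in G_\fp$. Applying (\ref{weights}) to each factor of the product, we obtain
$$h^{-1}K_\fp(j+2)h\subset K_\fp(b)U_c,\qquad h^{-1}k_\fp h\in K_\fp(b)u,$$
where $u=x_\beta(p^{-2a}\xi_\beta)$ lies in $U_{c-2}\setminus U_c$. Since $m\geq j+2$ and $m'\geq j_0\geq b$, it follows that
$$h^{-1}K(m,m')h\subset H_b,\qquad h^{-1}kh\in uH_b.$$
Now (\ref{equiv}) gives $xh\sim_{H_b}xh\,(h^{-1}kh)\sim_{H_b}xhu$. This is impossible by Lemma \ref{unip}.
\end{proof}

\section{Double points at infinite level}\label{double}

\subsection{Definition}
We write $[z,g]\approx[z',g']$ if there is $f\in\Aut(\calD)$ such that $f(z)=z'$ and $[w,g]\sim[f(w),g']$ for all $w\in\calD$.

\smallskip
A change of representatives only composes $f$ with elements of $\Lambda$, so this is a well defined relation on $X$. It is invariant under $G_S$ and it implies $\sim$. We are going to prove the converse implication.

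\subsection{Lemma}\label{isom}
{\it Let $f$ be a biholomorphic map from a connected open subset $\Omega\subset\calD$ onto an open subset of $\calD$, and let $g,g'\in G_S$. Assume that $[z,g]\sim[f(z),g']$ for all $z\in\Omega$. Then $f$ extends to an element of $\Aut(\calD)$, and the relation holds for all $z\in\calD$.}

\begin{proof}
We first find $d>0$ and a non-zero $P\in A_d$ with $\|P\|$ bounded. If $X_{K_0}$ is compact, this is immediate. Otherwise, let $\calM$ be an ample line bundle on the Baily--Borel compactification extending a power $\calL^{\otimes e}$. The image of $\phi_{K_0}$ has dimension $n$. So the homogeneous polynomials of degree $e\nu$ in its Pl\"ucker coordinates give a space of sections of $\calM^{\otimes\nu}$ whose dimension grows like $\nu^n$. Their restrictions to the boundary lie in a space of dimension $O(\nu^{n-1})$. For large $\nu$, some non-zero $P$ among them vanishes on the boundary. It is a cusp form, and hence has bounded norm.

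For $z\in\Omega$ the surjective maps $s\mapsto(gs)(z)$ and $s\mapsto(g's)(f(z))$ on $\Pi$ have the same kernel. Hence there is a holomorphic isomorphism $\psi:\calE|_\Omega\to f^*\calE$ such that $(g's)(f(z))=\psi(z)(gs)(z)$ for all $s\in\Pi$. Since $hP\in A_d$ for every $h\in G_S$, we get
$$\|P\|([f(z),g']h)=\|\det\psi(z)\|^d\cdot\|P\|([z,g]h).$$
Take the supremum over $h$. By (\ref{dense}) both suprema of $\|P\|$ are equal to $\sup_X\|P\|$, which is finite and positive. Therefore $\|\det\psi(z)\|=1$.

Thus $f$ preserves the curvature of $\calL$, that is, it is a local isometry of the Bergman metric. A local isometry of a simply connected symmetric space extends to a global isometry, and the extension is holomorphic by real analyticity. Finally, for each level $K\subset K_0$, the holomorphic maps $\phi_K([z,g])$ and $\phi_K([f(z),g'])$ agree on $\Omega$, and hence on $\calD$.
\end{proof}

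For a level $K\subset K_1$, let $R_K$ be the image of $\{(x,y) : x\sim y\}$ in $X_K\times X_K$. For $K'\subset K$, the image of $\{(x,y) : x\sim_{K'}y\}$ in $X_K\times X_K$ is Zariski closed, because it is the image of a Zariski closed subset of $X_{K'}\times X_{K'}$ under a finite map. By the compactness of $K\times K$, the intersection of these images is $R_K$. The noetherian property now shows that $R_K$ is Zariski closed and that
\begin{equation}\label{stable}
R_K \text{ is the image of } \{(x,y) : x\sim_{K'}y\}\text{ for every sufficiently small } K'.
\end{equation}
By Proposition \ref{K0}, both projections $R_K\to X_K$ have finite fibers. In particular $\dim R_K\leq n$.

\subsection{Lemma}\label{comp}
{\it Let $Y$ be an irreducible component of $R_{K_1}$ of dimension $n$. Then every point of $Y$ is the image of a pair $(x,y)$ with $x\approx y$.}

\begin{proof}
Choose levels $K_1\supset K_2\supset\cdots$ with trivial intersection. The maps $R_{K_{j+1}}\to R_{K_j}$ are finite and surjective. So there are irreducible components $Y_j$ of $R_{K_j}$ such that $Y_1=Y$ and $Y_{j+1}$ maps onto $Y_j$. Having dimension $n$, the variety $Y_j$ is an irreducible component of the inverse image of $Y$ under the covering $X_{K_j}^2\to X_{K_1}^2$.

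Both projections of $Y$ are generically \'etale. Hence there is a small ball in the smooth part of $Y$ which is parametrized by $z\mapsto([z,1],[f(z),1])$, $z\in\Omega$, where $f$ is a biholomorphic map between open subsets of $\calD$. Over this ball each $Y_j$ is a non-empty finite union of sheets of the covering. We choose one sheet for each $j$, compatibly with the maps $Y_{j+1}\to Y_j$. Fix $z_0\in\Omega$. By compactness there are $g,g'\in K_1$ such that $([z_0,g],[f(z_0),g'])$ maps to the chosen sheet for every $j$. By the uniqueness of lifts, all the chosen sheets are parametrized by $z\mapsto([z,g],[f(z),g'])$. Thus $[z,g]\sim[f(z),g']$ on $\Omega$.

By Lemma \ref{isom} we have $f\in\Aut(\calD)$ and $[z,g]\approx[f(z),g']$ for all $z\in\calD$. The graph of $f$ is then an irreducible component of the inverse image of $Y$ in $\calD\times\calD$. Since $\calD\times\calD\to X_{K_1}^2$ is a covering and $Y$ is irreducible, this component maps onto $Y$.
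\end{proof}

\subsection{Proposition}\label{infinite}
{\it If $x\sim y$, then $x\approx y$.}

\begin{proof}
The first projections of the components of $R_{K_1}$ of dimension less than $n$ lie in a proper closed subvariety of $X_{K_1}$. Both relations are $G_S$-invariant, so by (\ref{dense}) we may assume that the image of $x$ avoids this subvariety. Then Lemma \ref{comp} gives a pair $x_0\approx y_0$ and elements $k_1,k_2\in K_1$ with $x=x_0k_1$ and $y=y_0k_2$. Put $x'=y_0k_1$ and $k=k_1^{-1}k_2$. We have $x\approx x'$ and $x'\sim x\sim y=x'k$. By Proposition \ref{contract}, $k$ lies in $K(m,m')$ for arbitrarily large $m,m'$. Hence $k=1$ and $y=x'$.
\end{proof}

\section{The embedding theorem}\label{emb}

For a level $K\subset K_0$ we put
$$\Gamma_K^+=\{f\in\Aut(\calD) : \phi_K\circ f=\phi_K\}\supset\Gamma_K.$$

\subsection{Theorem}\label{main}
{\it Let $\calE$ have positive parallel weight and let $\Pi$ be any non-zero $\Lambda$-stable space of automorphic forms with values in $\calE$. There are integers $m_0$ and $d_0$ with the following property. Let $K=K(m,m')$, where $m,m'\geq m_0$ are jumps at $\fp,\fq$ respectively. Then $\Pi^K$ generates $\calE$, the group $\Gamma_K^+$ acts freely on $\calD$ and contains $\Gamma_K$ with index at most $d_0$, and $\phi_K$ induces an isomorphism from $\Gamma_K^+\backslash\calD$ onto a smooth locally closed subvariety of $\Gr_K$.

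The condition of being a jump is empty unless $G$ is of type $C_l$, and in that case it is at most a condition on the parity.}

\begin{proof}
The last sentence is Lemma \ref{jump}. By (\ref{stable}) we can choose $m_0\geq j_0$ such that, for $K$ as in the statement, the image of $\{(x,y) : x\sim_Ky\}$ in $X_{K_1}^2$ is $R_{K_1}$.

Let $z,z'\in\calD$ satisfy $\phi_K(z)=\phi_K(z')$, and put $x=[z,1]$, $y=[z',1]$. By the choice of $m_0$ and Proposition \ref{infinite}, we have $x=x_0k_1$ and $y=y_0k_2$ with $x_0\approx y_0$ and $k_1,k_2\in K_1$. Put $k=k_2^{-1}k_1$. Then $x\approx yk$, and so $y\sim_Kx\sim_Kyk$. Proposition \ref{contract} gives $k\in K$. The relation $[z,1]\approx[z',k]$ provides $f\in\Aut(\calD)$ with $f(z)=z'$ and $[w,1]\sim[f(w),k]$ for all $w$. As $k\in K$, this implies $\phi_K\circ f=\phi_K$. We have shown that the fibers of $\phi_K$ on $\calD$ are exactly the orbits of $\Gamma_K^+$.

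An element of $\Gamma_K^+$ fixing a point is the identity near that point, because $\phi_K$ is locally injective. Hence $\Gamma_K^+$ acts freely, and every non-empty fiber of $\phi_K$ on $X_K$ has $[\Gamma_K^+:\Gamma_K]$ points. By Proposition \ref{contract} such a fiber maps injectively to $X_{K_1}$, and its image lies in one fiber of $\phi_{K_1}$. The fibers of the quasi-finite morphism $\phi_{K_1}$ have cardinality at most some $d_0$. This bounds the index.

So $\Gamma_K^+\backslash\calD$ is a manifold finitely covered by $X_K$. By Proposition \ref{K0}, the induced map from it to a Zariski open subset of $\Gr_K$ is a proper injective immersion with algebraic image. It is therefore an isomorphism onto a smooth closed subvariety of that open set.
\end{proof}

\subsection{Remark}
The passage from $\Gamma_K$ to $\Gamma_K^+$ cannot be omitted, since the forms in $\Pi$ may be invariant under a group larger than $K^S$. The theorem needs nothing about $\Pi$ except that it is non-zero. It applies, for example, to the translates of a single elliptic newform of weight one, and to those of Kim's form of weight $4$ on the exceptional domain of dimension $27$ \cite{Ki}.

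\section{Additive liftings of singular weight}\label{lift}

Let $V$ be a rational quadratic space of signature $(2,n)$, $n\geq5$. We denote by $\calD(V)$ one of the two components of the set of lines $[\omega]$ in $V\otimes\bbC$ with $\la\omega,\omega\ra=0$ and $\la\omega,\bar\omega\ra>0$. A superscript $+$ on an orthogonal group indicates the stabilizer of this component. Then $\Aut(\calD(V))=\Or^+(V\otimes\bbR)/\{\pm1\}$. Forms of weight $k$ are homogeneous functions of degree $-k$ on the cone over $\calD(V)$, that is, sections of the $k$-th power of the tautological line bundle. The canonical bundle has weight $n$. So the previous sections apply to $G=\mathrm{Spin}(V)$ and to any integer $k>0$.

Fix an integer $k\geq n/2-1$. Then $k\geq2$, and
$$V'=V\oplus\la-1\ra^{\oplus(2k+2-n)}$$
has signature $(2,2k+2)$. We construct forms on $\calD(V')$ and restrict them to $\calD(V)$. The passage to a space of even rank, and the test for non-vanishing by one Fourier coefficient, are as in Kond\=o \cite{K2}.

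Let $M\subset V'$ be an even lattice of full rank. The Weil representation $\rho$ of $\SL(2,\bbZ)$ on $\bbC[M^*/M]$ is unitary, and the standard generators $\mathsf T,\mathsf S$ act by
$$\rho(\mathsf T)\be_\delta=e^{\pi i\la\delta,\delta\ra}\be_\delta,\qquad
\rho(\mathsf S)\be_\delta=\frac{i^k}{\sqrt{|M^*/M|}}\sum_\epsilon e^{-2\pi i\la\delta,\epsilon\ra}\be_\epsilon.$$
Since the rank is even, $\rho$ factors through $\SL(2,\bbZ/N\bbZ)$ for every multiple $N$ of the level of $M$. We write $\II_{1,1}(N)$ for the lattice with a basis of isotropic vectors $v_1,v_2$ such that $\la v_1,v_2\ra=N$, and put $\zeta=e^{2\pi i/N}$. We need the additive lifting only for a constant input.

\subsection{Theorem}\label{borcherds}(Borcherds \cite{B2}, Theorem 14.3)
{\it To each $\rho$-invariant vector $\theta=\sum\theta_\delta\be_\delta$ is attached a holomorphic form $\Psi_\theta$ of weight $k$ on $\calD(V')$, invariant under the elements of $\Or^+(M)$ which act trivially on $M^*/M$. Suppose that $M=\II_{1,1}(N)\oplus M_0$, and let $\lambda$ be a primitive isotropic vector of $M_0^*$ on the boundary of the positive cone. Then the Fourier coefficient of index $\lambda$ of $\Psi_\theta$ at the cusp $v_1$ is}
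$$\sum_{a\bmod N}\zeta^a\,\theta_{\lambda+av_1/N}.$$

Let $\Pi(k)$ be the span of the restrictions to $\calD(V)$ of the forms $\Psi_\theta$, for all $M\subset V'$ and all $\theta$. It is stable under $\Or^+(V)$, and each of its elements is invariant under a congruence subgroup.

\subsection{Lemma}\label{nonzero}
{\it The space $\Pi(k)$ is non-zero.}

\begin{proof}
By Meyer's theorem $V'$ has Witt index $2$. So it contains a lattice $M=\II_{1,1}(N)\oplus M_0$ of full rank, where $M_0$ is even and isotropic and $N$ is a multiple of the level of $M_0$. Choose $\lambda$ as in Theorem \ref{borcherds}. The representation $\rho$ is the tensor product of the Weil representations of the two summands. The first of these has the orthogonal basis
$$\eta_{b,c}=\sum_{a\bmod N}\zeta^{-ab}\,\be_{(av_1+cv_2)/N}\qquad(b,c\in\bbZ/N\bbZ),$$
on which the generators act by $\mathsf T\eta_{b,c}=\eta_{b-c,c}$ and $\mathsf S\eta_{b,c}=\eta_{c,-b}$. Thus $\SL(2,\bbZ/N\bbZ)$ permutes this basis, and the stabilizer of $\eta_{1,0}$ is generated by $\mathsf T$. Put
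$$\eta=\eta_{1,0}\otimes\be_\lambda,\qquad\theta=\sum_{\gamma\in\SL(2,\bbZ/N\bbZ)}\rho(\gamma)\eta.$$
The vector $\theta$ is invariant. As $\lambda$ is isotropic, $\mathsf T$ fixes $\eta$. If $\gamma$ is not a power of $\mathsf T$, then $\rho(\gamma)\eta$ is orthogonal to $\eta$. The Fourier coefficient in Theorem \ref{borcherds} is the hermitian product of $\theta$ with $\eta$, so it equals $N\|\eta\|^2\neq0$. Hence $\Psi_\theta\neq0$.

The rational points are dense in the identity component of $\Or(V'\otimes\bbR)$. Therefore some rational translate $g\Psi_\theta$ does not vanish identically on $\calD(V)$. This translate is a lifting for the lattice $gM$.
\end{proof}

\section{Modular varieties of type IV}\label{IV}

Let $L$ be an even lattice of signature $(2,n)$, $n\geq5$, and put $V=L\otimes\bbQ$. For a finite dimensional subspace $W\subset\Pi(k)$ without base points, let $\Gamma(W)$ be the group of automorphisms of $\calD(V)$ preserving the map $\calD(V)\to\bbP(W^*)$. This group decreases as $W$ increases.

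\subsection{Lemma}\label{small}
{\it For every $N\geq1$ there is a $W$ such that each element of $\Gamma(W)$ is induced by an element of $\Or^+(L)$ acting on $L/NL$ as a scalar.}

\begin{proof}
By Lemma \ref{nonzero} we can choose $K^S$ with $\Pi(k)^{K^S}\neq0$. Theorem \ref{main} for this space gives a $W_0$ such that $\Gamma'=\Gamma(W_0)$ is commensurable with $\Or^+(L)/\{\pm1\}$. Choose a subgroup of finite index in $\Or^+(L)$ which is normalized by $\Gamma'$. It acts absolutely irreducibly on $V$ by Borel's density theorem, so its $\bbZ$-span is a lattice of full rank in $\End(V)$. Conjugation by $\Gamma'$ preserves this lattice. By the Skolem--Noether theorem $\Gamma'$ lies in $\PGL(V)(\bbQ)$, and its closure $\calK$ in $\PGL(V)(\bbA_f)$ is compact.

The compact group $\calN=\bigcap_{\gamma\in G(\bbQ)}\gamma\calK\gamma^{-1}$ is normalized by $G(\bbQ)$, and hence by $G(\bbA_f)$. We claim that it is trivial. Let $\nu$ be the component at a prime $\ell$ of an element of $\calN$, and let $e(\xi)$ be a one-parameter unipotent subgroup of $\Or(V\otimes\bbQ_\ell)$. The action of $e(\xi)\nu e(-\xi)$ on $\End(V)\otimes\bbQ_\ell$ is a bounded polynomial function of $\xi\in\bbQ_\ell$, so it is constant. A lift of $\nu$ to $\GL(V\otimes\bbQ_\ell)$ therefore commutes with $e(\xi)$ up to a scalar, and the scalar is $1$ because $e(\xi)$ is unipotent. As $V\otimes\bbQ_\ell$ is isotropic, these unipotent subgroups generate a group which acts absolutely irreducibly. Hence $\nu=1$, which proves the claim.

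By compactness, a finite intersection $\bigcap_i\gamma_i\calK\gamma_i^{-1}$ lies in the principal congruence subgroup of level $N$ of $\PGL(L\otimes\widehat\bbZ)$. Put $W=\sum_i\gamma_iW_0$. Then $\Gamma(W)\subset\bigcap_i\gamma_i\Gamma'\gamma_i^{-1}$. So every element of $\Gamma(W)$ is represented by an element of $\GL(L)$ which is a scalar modulo $N$. This representative is a real multiple of an element of $\Or^+(V\otimes\bbR)$ and has determinant $\pm1$. Hence it belongs to $\Or^+(L)$.
\end{proof}

\subsection{Theorem}\label{typeIV}
{\it Let $L$ be an even lattice of signature $(2,n)$ with $n\geq5$, and let $k,N$ be positive integers.

{\rm (1)} If $k\geq n/2-1$, there are a subgroup $\Gamma\subset\Or^+(L)$ of finite index, acting on $L/NL$ by scalars, and a finite dimensional space $W\subset\Pi(k)$ without base points which defines an isomorphism from $\Gamma\backslash\calD(V)$ onto a smooth locally closed subvariety of $\bbP(W^*)$. The elements of $W$ are forms of weight $k$ for $\Gamma$ with a common character of finite order.

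{\rm (2)} If $k<n/2-1$, forms of weight $k$ embed no quotient of $\calD(V)$ by a subgroup of finite index in $\Or^+(L)$.}

\begin{proof}
(1) Let $W_1$ be the space given by Lemma \ref{small}, and choose $K^S$ fixing its elements. Apply Theorem \ref{main} to $\Pi=\Pi(k)^{K^S}$ and $K=K(m,m)$, where $m\geq m_0$ is so large that $W=\Pi^K$ contains $W_1$. No parity condition occurs, since $G$ is not of type $C_l$. We have $\Gamma_K^+=\Gamma(W)\subset\Gamma(W_1)$, and we take for $\Gamma$ the inverse image of $\Gamma_K^+$ in $\Or^+(L)$.

An element of $\Gamma$ multiplies all forms in $W$ by one and the same holomorphic function. This function is invariant under a subgroup of finite index, so it is constant by the Koecher principle. The resulting character has finite order because it is trivial on the image of $\Gamma_K$.

(2) This is the classical bound by the singular weight (see \cite{B1}, \S3). A non-zero form of weight $k>0$ has a non-zero Fourier--Jacobi coefficient of positive index at a one-dimensional cusp. The components of its theta decomposition are holomorphic elliptic modular forms of weight $k-(n-2)/2$, and this number cannot be negative.
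\end{proof}

\subsection{Corollary}\label{K3}
{\it For every $d\geq1$, the moduli space of quasi-polarized $K3$ surfaces of degree $2d$ has a smooth finite cover $\Gamma\backslash\calD$ which is embedded in a projective space by automorphic forms of weight $9$. No smaller integral weight has this property.}

\begin{proof}
Let $L$ be the orthogonal sum of $\la-2d\ra$ and the even unimodular lattice of signature $(2,18)$. The moduli space is the quotient of $\calD(V)$ by the group of elements of $\Or^+(L)$ acting as $\pm1$ on $L^*/L$. Apply Theorem \ref{typeIV} with $n=19$, $k=9$ and $N=2d$. Suppose that $\gamma\in\Gamma$ acts on $L/NL$ as the scalar $\alpha$. Since $L$ contains two vectors with inner product $1$, we have $\alpha^2\equiv1$ modulo $N$. Hence $\alpha\equiv\alpha^{21}\equiv\det\gamma=\pm1$. By duality $\gamma$ acts as $\pm1$ on $L^*/NL^*$, and so on its quotient $L^*/L$. The last assertion holds because $8<19/2-1$.
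\end{proof}

\subsection{Remark}
The integer $m_0$ in Theorem \ref{main} comes from the noetherian property, through Lemma \ref{noether} and (\ref{stable}), and we have no estimate for it. We have not treated half-integral weights, for which $G_S$ would have to be replaced by a covering group.

\begin{thebibliography}{FS}

\bibitem[AF]{AF} D. Allcock, E. Freitag, {\it Cubic surfaces and Borcherds products}, Comment. Math. Helv. {\bf 77} (2002), 270--296.

\bibitem[BB]{BB} W. L. Baily, A. Borel, {\it Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. {\bf 84} (1966), 442--528.

\bibitem[B1]{B1} R. Borcherds, {\it Automorphic forms on $\Or_{s+2,2}(\bbR)$ and infinite products}, Invent. Math. {\bf 120} (1995), 161--213.

\bibitem[B2]{B2} R. Borcherds, {\it Automorphic forms with singularities on Grassmannians}, Invent. Math. {\bf 132} (1998), 491--562.

\bibitem[E]{E} P. Eyssidieux, {\it Orbifold K\"ahler groups related to arithmetic complex hyperbolic lattices}, arXiv:1805.00767.

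\bibitem[FS]{FS} E. Freitag, R. Salvati Manni, {\it Modular forms for the even modular lattice of signature $(2,10)$}, J. Algebraic Geom. {\bf 16} (2007), 753--791.

\bibitem[GS]{GS} S. Grushevsky, R. Salvati Manni, {\it Theta functions of arbitrary order and their derivatives}, J. Reine Angew. Math. {\bf 590} (2006), 31--43.

\bibitem[I]{I} J. Igusa, {\it Theta functions}, Grundlehren Math. Wiss. {\bf 194}, Springer, 1972.

\bibitem[Ki]{Ki} H. H. Kim, {\it Exceptional modular form of weight $4$ on an exceptional domain contained in $\bbC^{27}$}, Rev. Mat. Iberoamericana {\bf 9} (1993), 139--200.

\bibitem[K1]{K1} S. Kond\=o, {\it The moduli space of Enriques surfaces and Borcherds products}, J. Algebraic Geom. {\bf 11} (2002), 601--627.

\bibitem[K2]{K2} S. Kond\=o, {\it Igusa quartic and Borcherds products}, arXiv preprint, 2014.

\bibitem[LP]{LP} C. Llosa Isenrich, P. Py, {\it Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices}, arXiv:2204.05788.

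\bibitem[PR]{PR} V. Platonov, A. Rapinchuk, {\it Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[St]{St} R. Steinberg, {\it Lectures on Chevalley groups}, Univ. Lecture Ser. {\bf 66}, Amer. Math. Soc., 2016.

\bibitem[Y]{Y} S.-K. Yeung, {\it Very ampleness of line bundles and canonical embedding of coverings of manifolds}, Compositio Math. {\bf 123} (2000), 209--223.

\end{thebibliography}

\end{document}
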